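# Modular Invariant Gaugino Condensation with an Anomalous U(1) and Arbitrary Flat Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the Minkowski vacua of heterotic effective supergravity with one gaugino condensate, an anomalous U(1), and any number of charged singlets and U(1) factors. The singlet vevs solve a convex minimization problem whose Lagrange multipliers are the D-terms. This gives a necessary and sufficient condition for a ghost-free vacuum, together with the masses of the observable scalars, the D-moduli and their fermionic partners. The minimal vacua studied previously contain a ghost at sufficiently weak coupling. A class of nonminimal vacua that had been discarded is stable and ghost-free at arbitrarily weak coupling, with scalar masses that stay of the order of the gravitino mass. We give an explicit dilaton Kähler potential for these vacua, and an anomaly-free example in which every squark and slepton has positive squared mass.

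## 1 Introduction

Gaillard, Giedt and Mints (GGM) [1] added an anomalous $U(1)_X$ to the Kähler stabilized heterotic models of Binétruy, Gaillard and Wu [2]. They computed the spectrum for *minimal* models, in which the singlets that cancel the Fayet–Iliopoulos (FI) term form one or more copies of a set containing one field per broken U(1). For an observable scalar they found

$$m_M^2=m_{3/2}^2\left(1+\zeta_M\,\frac{1-z^2}{z^2}\right),\qquad z=b_c\ell . \tag{1.1}$$

Here $\ell$ is the dilaton, $b_c$ is the β-function coefficient of the condensing group, and $\zeta_M$ depends on the U(1) charges. At weak coupling, $z\ll1$, these masses are large and often tachyonic, so GGM concluded that $|\zeta_M|$ must be very small. They set aside nonminimal models because the examples they examined had a negative dilaton metric. The review [3] reaches the same assessment.

The nonminimal case matters because string models generally have more singlets than broken U(1)'s [4]. Other treatments do not solve it:

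- The model with one Higgs field was studied in [5, 6]. Barreiro, de Carlos, Casas and Moreno [6] found the constraints that zero vacuum energy imposes on it, and found that D-terms dominate unless $z\gtrsim1$.
- Scrucca [7] allowed several U(1)'s and an arbitrary superpotential, but a minimal set of Higgs fields.
- Moderate D-terms have been obtained by adding a separate supersymmetry-breaking sector [8, 9].
- The recent modular invariant vacua with a corrected dilaton Kähler potential [10] have no FI term.

We treat arbitrary singlet charges and add no further source of supersymmetry breaking.

Section 2 recalls the effective theory. In Section 3 we solve for the singlets and show that a ghost-free vacuum is possible at a given $z$ if and only if an explicit convex function satisfies $\omega(z)<3$. We also determine the charges for which this holds as $z\to0$. Minimal models never qualify. In Section 4 we show that in every model that does qualify, the factor $1/z^2$ in (1.1) is replaced by a bounded quantity, so $\zeta_M$ need not be small. Section 5 constructs a dilaton Kähler potential that stabilizes these vacua. Section 6 gives the moduli masses, and Section 7 lists what remains open. The longer calculations are in appendices.

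We set $m_P=1$ and work at tree level in the effective theory. In the main text we drop corrections of relative order $m_{3/2}^2/M_V^2$, where $M_V$ is a U(1) vector mass. Appendix B shows that the vacua survive these corrections.

## 2 Review

Let $\phi^A$, $A=1,\dots,n$, be singlets with charge vectors $q_A\in\mathbb R^m$ under $m$ U(1) factors, and with modular weights $q^A_I\ge0$. As in [1], they span an F-flat subspace of the perturbative superpotential. The other light matter fields $\phi^M$ have zero vevs. The Kähler potential is

$$K=k(\ell)+G+\sum_A x_A,\qquad x_A=|\phi^A|^2e^{\sum_Iq^A_Ig^I},\qquad G=\sum_Ig^I, \tag{2.1}$$

where $g^I=-\ln(T^I+\bar T^I)$, and each $\phi^M$ contributes a similar term $x_M$. A nonminimal Kähler potential is treated in Appendix C.

We use the chiral dilaton $S$ dual to the linear multiplet:

$$S+\bar S-bG=2s(\ell),\qquad k'=-2\ell s',\qquad g^2=1/s . \tag{2.2}$$

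Here $b\ge0$ is the modular Green–Schwarz coefficient and $g$ is the gauge coupling. Eliminating the gaugino and matter condensates leaves

$$W=c\,e^{-S/b_c}\prod_A(\phi^A)^{r_A}\prod_I\eta(T^I)^{2\nu_I},\qquad r_A\ge0,\qquad r\equiv\sum_Ar_A . \tag{2.3}$$

In the notation of [1], $r_A=p_A/b_c$. We call a singlet with $r_A=0$ a *spectator*. Gauge and modular invariance require

$$\sum_Ar_Aq_A=\xi,\qquad \xi^a=\frac{\delta_X}{2b_c}\,\delta^a_X,\qquad \nu_I=\frac b{b_c}-1+\sum_Ar_Aq^A_I , \tag{2.4}$$

where $\delta_X\neq0$ is the Green–Schwarz coefficient of $U(1)_X$. We assume $\nu_I\ne0$.

The scalar potential, derived in Appendix A, is

$$V=m_{3/2}^2\,[P(z)+w(x)+t-3]+\tfrac12g^2|D|^2, \tag{2.5}$$

$$P=\frac{(1+z)^2}{z^2}\,\ell k',\qquad w=\sum_A\frac{(x_A+r_A)^2}{x_A},\qquad D=\sum_Aq_Ax_A-z\xi . \tag{2.6}$$

A spectator contributes $x_A$ to $w$. The term $t\ge0$ comes from the F-terms of the $T^I$. It vanishes at the self-dual points, where we place the $T^I$ as in [1].

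At those points (2.5) is the potential of Section 3.4 of [1]. Our field-dependent prefactor $m_{3/2}^2$, given in (A.1), has different exponents from the one printed there. It drops out of the conditions for a Minkowski vacuum.

## 3 Gaugino condensation with arbitrary charges

### 3.1 Solving for the singlets

At leading order the heavy vector multiplets impose $D=0$. A Minkowski vacuum is then a local minimum of $P+w-3$ at which this function vanishes. At fixed $z$ the constraint is linear in $x$ and $w$ is convex, so every local minimum in $x$ is a global one. Define

$$\omega(z)=\min\Big\{w(x):\ x_A\ge0,\ \sum_Aq_Ax_A=z\xi\Big\}. \tag{3.1}$$

The constraint set contains the point $x_A=zr_A$. The minimum is attained, because $w$ diverges at large $x$ and when a field with $r_A>0$ goes to zero. By strict convexity, the vevs of the fields with $r_A>0$ are unique.

For a convex function with linear constraints, the Kuhn–Tucker conditions are necessary and sufficient [11]. Here they state that there is a vector $\lambda\in\mathbb R^m$ such that, for all $A$,

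$$\mu_A^2\equiv1+\lambda\cdot q_A\ge0,\qquad \mu_Ax_A=r_A , \tag{3.2}$$

with $\mu_A\ge0$. In particular, a spectator can acquire a vev only if $\mu_A=0$.

When we quote masses we assume, as in [1], that all $m$ U(1)'s are broken. The charges of the fields with vevs then span $\mathbb R^m$, and $\lambda$ is unique. Comparison with $\partial V/\partial x_A=0$ gives $\lambda=g^2D/m_{3/2}^2$.

Let $\mathcal C$ be the polyhedron of all $\lambda$ with $1+\lambda\cdot q_A\ge0$ for every $A$. For any $x$ and any $\lambda\in\mathcal C$, expanding the squares gives

$$w(x)+\lambda\cdot D=\Omega(\lambda,z)+\sum_A\frac{(\mu_Ax_A-r_A)^2}{x_A}, \tag{3.3}$$

$$\Omega(\lambda,z)=2r+2\sum_Ar_A\sqrt{1+\lambda\cdot q_A}-z\,\lambda\cdot\xi . \tag{3.4}$$

The last sum in (3.3) is nonnegative, and it vanishes at the solution of (3.2). Therefore

$$\boxed{\ \omega(z)=\max_{\lambda\in\mathcal C}\Omega(\lambda,z)\ } \tag{3.5}$$

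and the maximizer gives the D-terms. However many singlets there are, the vacuum follows from maximizing a concave function of $m$ variables.

Equation (3.5) shows that $\omega$ is convex in $z$. Taking $\lambda=0$ gives $\omega\ge4r$, with equality at $z=1$, where $x_A=r_A$. Hence $\omega$ is nonincreasing on $(0,1]$.

Write $\Lambda=\lambda\cdot\xi$ at the maximizer, so that $-\Lambda$ is the slope of a supporting line of $\omega$. Contracting (2.4) and $D=0$ with $\lambda$ gives

$$\sum_Ar_A\mu_A^2=r+\Lambda,\qquad z\Lambda=\sum_Ar_A\mu_A-\sum_Ax_A . \tag{3.6}$$

Since $\omega=2r+\sum_Ar_A\mu_A+\sum_Ax_A$, we obtain

$$0\le z\Lambda\le\omega(z)\qquad (0<z<1). \tag{3.7}$$

### 3.2 The condition for a ghost-free vacuum

By (A.2), the Kähler metric is positive if and only if $k'>0$, that is, $P>0$. Zero vacuum energy at $z_0$ requires

$$P(z_0)=3-\omega(z_0). \tag{3.8}$$

Conversely, suppose $\omega(z_0)<3$, and let $\lambda_0$ be a maximizer at $z_0$. Choose $k$ so that $P=3-\Omega(\lambda_0,z)+(z-z_0)^2$ near $z_0$. Then $P>0$ there, and (3.5) gives $P+\omega-3\ge(z-z_0)^2$, with equality at $z_0$. We have shown:

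*A stable, ghost-free Minkowski vacuum of the dilaton and singlets exists at $z_0$, for some function $k$, if and only if $\omega(z_0)<3$.*

Since $\min_z\omega=4r$, such a vacuum exists at some coupling if and only if $r<3/4$. For a single field this bound was found in [6].

### 3.3 The weak coupling limit

By (3.5) and $\Lambda\ge0$,

$$\omega(0)\equiv\lim_{z\to0}\omega(z)=2r+2\sup_{\lambda\in\mathcal C}\sum_Ar_A\sqrt{1+\lambda\cdot q_A}. \tag{3.9}$$

This exceeds $4r$, because $\lambda=0$ is interior to $\mathcal C$ and the gradient of the sum there is $\xi/2\ne0$. If $\omega(0)\le3$, convexity then gives $\omega<3$ throughout $(0,1]$. If $\omega(0)>3$, the condition fails at small $z$. Thus *ghost-free vacua exist at arbitrarily weak coupling if and only if $\omega(0)\le3$.*

To express this through the charges, define

$$\rho=\min\Big\{\sum_Ac_A:\ c_A\ge0,\ \sum_Ac_Aq_A=-\xi\Big\}, \tag{3.10}$$

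with $\rho=\infty$ if there is no solution. So $\rho$ is finite when the singlets could also cancel an FI term of the opposite sign. For rational charges this is equivalent, by (2.4), to the existence of a gauge invariant monomial containing every field with $r_A>0$.

**Infinite $\rho$.** By Farkas' lemma there is a vector $\hat\lambda$ with $\hat\lambda\cdot q_A\ge0$ for all $A$ and $\hat\lambda\cdot\xi>0$. The constraint $D=0$ implies $x_A\,\hat\lambda\cdot q_A\le z\,\hat\lambda\cdot\xi$. Therefore

$$\omega(z)>\sum_A\frac{r_A^2\,\hat\lambda\cdot q_A}{z\,\hat\lambda\cdot\xi}\ge\frac{r_{\min}}z , \tag{3.11}$$

where $r_{\min}$ is the smallest nonzero $r_A$. No choice of $k$ gives a ghost-free vacuum with $z\le r_{\min}/3$.

**Finite $\rho$.** For $\lambda\in\mathcal C$ we have $\lambda\cdot\xi=-\sum_Ac_A\,\lambda\cdot q_A\le\rho$. Together with (3.6) and the Cauchy–Schwarz inequality, this gives, for all $0<z<1$,

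$$\sum_Ar_A\mu_A^2\le r+\rho,\qquad \sum_Ax_A\le\sqrt{r(r+\rho)},\qquad \omega(z)\le2r+2\sqrt{r(r+\rho)}. \tag{3.12}$$

Consequently ghost-free vacua exist for every $0<z<1$ whenever

$$r(3+\rho)<\tfrac94 . \tag{3.13}$$

If only one $r_A$ is nonzero, the constant $9/4$ is sharp. Indeed, linear programming duality gives $\max_{\mathcal C}\lambda\cdot\xi=\rho$, so the last bound in (3.12) equals $\omega(0)$.

In these models the condensate pushes the singlets out along a flat direction, to vevs that remain finite as the FI term goes to zero. This keeps the F-terms $r_A^2/x_A$ bounded. If $r$ and $\rho$ are small, (3.12) shows that the vevs are still below the Planck scale.

GGM considered one such case, a field and a spectator of opposite charge, and discarded it. Their estimate of $w$ agrees with our $\omega(0)=2r(1+\sqrt2)$. This case is in fact ghost-free at all weak couplings if $r<3(\sqrt2-1)/2\approx0.62$.

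### 3.4 Minimal models

In a minimal model $x_A=zr_A$, so $\mu_A=1/z$ for these fields and $\omega=r(1+z)^2/z$. The metric is positive only if $r(1+z)^2<3z$, as found in [6] for one field.

GGM allowed $k'<0$ and required only that the light dilaton have a positive metric. Their condition is $\tilde k'>0$, where

$$\tilde k'=k'+b_c^2\ell\;\xi\cdot N^{-1}\xi,\qquad N_{ab}=\sum_Aq^a_Aq^b_Ax_A .$$

This is not sufficient, because a field redefinition cannot change the signature of the full metric. To locate the negative direction, note that the vector mass matrix is $M_V^2=2g^2(N+n_0\,\xi\xi^T)$, with $n_0=b_c^2\ell/k'$. Hence

$$\det M_V^2=(2g^2)^m\,\det N\;\frac{\tilde k'}{k'} . \tag{3.14}$$

If $k'<0<\tilde k'$, one vector has negative squared mass, and its longitudinal mode and scalar partner are ghosts.

For one U(1) and one field of charge $q$, (3.8) gives

$$M_V^2=\frac{6g^2q^2z^2r}{3z-r(1+z)^2}\simeq-6g^2q^2z^2\qquad(z\ll r).$$

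This is smaller in magnitude than the ordinary Higgs contribution $2g^2q^2zr$, so the ghost lies within the range of the effective theory.

The orbifold model [12] used as the benchmark in [1] has $r=3$. With the Kähler potential (2.1) it has no ghost-free Minkowski vacuum at any $z$, whichever spectators acquire vevs.

## 4 Scalar masses in the observable sector

### 4.1 General charges

A field $\phi^M$ enters (2.6) as a spectator, and its squared mass is $\partial V/\partial x_M$. Choose $m$ singlets $B$ with nonzero vevs and independent charges, and expand $q_M=\sum_B\zeta^B_Mq_B$. Then

$$\frac{m_M^2}{m_{3/2}^2}=1+\lambda\cdot q_M=1+\sum_B\zeta^B_M\,(\mu_B^2-1). \tag{4.1}$$

With $\mu_B=1/z$ and $\zeta_M=\sum_B\zeta_M^B$, this reduces to (1.1).

For finite $\rho$ we have instead $\mu_B^2\le(r+\rho)/r_B$ if $r_B>0$, and $\mu_B=0$ if $B$ is a spectator. So *in every model that is ghost-free at arbitrarily weak coupling, $m_M^2/m_{3/2}^2$ is bounded independently of $z$.*

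If the $m$ fields $B$ can all be chosen to be spectators, then $\lambda$ is a vertex of $\mathcal C$ and

$$m_M^2=m_{3/2}^2\,(1-\zeta_M). \tag{4.2}$$

These masses depend only on ratios of charges, and they are positive whenever $\zeta_M<1$. The mechanism by which an F-flat field fixes a D-term by cancelling its own soft mass is familiar; see for example [13]. The new point is that the condensate selects this configuration, with a positive metric and zero vacuum energy.

The anomaly limits how large $\lambda$ can be. Green–Schwarz universality gives $\sum_MC^Mq_M=-4\pi^2b_c\,\xi$ for the color indices $C^M$, normalized to $1/2$ for a triplet [1]. If the quarks are the only colored chiral fields, then $\sum_MC^M=6$ and

$$\sum_MC^Mm_M^2=m_{3/2}^2\,(6-4\pi^2b_c\Lambda). \tag{4.3}$$

Positive squark squared masses therefore require $\Lambda<3/(2\pi^2b_c)$. A minimal model has $\Lambda=r(1-z^2)/z^2$ and violates this at small $z$. A model with $\rho<3/(2\pi^2b_c)$ never does.

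### 4.2 An example

Take a hidden $SU(5)$ with one flavor whose mass comes from the coupling $\phi_+\bar QQ$, as in [5, 6]. Then $b_c=5/8\pi^2$ and $r=r_+=1/5$. Add one spectator $\phi_-$, the supersymmetric Standard Model with three families $\mathbf{10}+\bar{\mathbf 5}$, and seven singlets $N$. The charges are:

| | $\phi_+$ | $\phi_-$ | $Q,\bar Q$ | $\mathbf{10}$ | $\bar{\mathbf 5}$ | $H_u,H_d$ | $N$ |
|---|---|---|---|---|---|---|---|
| $U(1)_X$ | $1$ | $-2/3$ | $-1/2$ | $0$ | $-1/3$ | $0$ | $-1/3$ |
| $Z_4^R$ | $0$ | $0$ | $1$ | $1$ | $1$ | $0$ | $1$ |

The mixed anomalies of $U(1)_X$ with hidden $SU(5)$, color, weak isospin and hypercharge (in unified normalization) all equal $-1/2$. So does $\mathrm{Tr}\,q/24$. The cubic anomaly $\mathrm{Tr}\,q^3=-49/36$ has the same sign and fixes the normalization of $U(1)_X$, which does not affect (4.1). The anomalies linear in hypercharge vanish.

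The discrete R-symmetry extends that of [14], and its three non-Abelian anomaly coefficients $5,3,1$ agree modulo 2. It makes the $\phi_\pm$ plane F-flat to all perturbative orders. The top Yukawa coupling is unsuppressed, while the down-type couplings carry one factor of $\phi_+\phi_-$. As in (2.3), we keep only the leading monomial in the hidden quark mass.

Here $\xi=1/5$, $\rho=3/10$ and $\mathcal C=[-1,3/2]$. For every $z<\sqrt{2/5}$, Eqs. (3.2) and $D=0$ are solved by

$$\lambda=\tfrac32,\qquad x_+=\tfrac15\sqrt{\tfrac25},\qquad x_-=\tfrac3{10}\Big(\sqrt{\tfrac25}-z\Big),\qquad \omega=\tfrac25\Big(1+\sqrt{\tfrac52}\Big)-\tfrac3{10}z . \tag{4.4}$$

Thus $\omega<1.04$, and the vacuum is ghost-free. The soft masses are family universal:

$$m^2_{\mathbf{10}}=m^2_{H_u}=m^2_{H_d}=m_{3/2}^2,\qquad m^2_{\bar{\mathbf 5}}=m^2_N=\tfrac12m_{3/2}^2 . \tag{4.5}$$

For comparison, the minimal solution with $\phi_-$ held at zero gives $m^2_{\bar{\mathbf 5}}=-32\,m_{3/2}^2$ at $z=1/10$.

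## 5 An explicit parameterization of nonperturbative effects

In Section 3.2 we chose $k$ freely. We now show that a correction of the form expected from string nonperturbative effects [2, 15] is enough. Take

$$k=\ln\ell-a\left(v+\tfrac12\right)e^{2-2v},\qquad v=\sqrt{\ell_*/\ell}, \tag{5.1}$$

with parameters $a$ and $\ell_*$. This belongs to the family proposed in Section 5 of [1]. From (2.2), with $2s\ell\to1$ as $\ell\to0$,

$$\ell k'=1-a\psi,\qquad\psi=v^2e^{2-2v}\le1,$$

$$2s=\frac1{\ell_*}\Big[v^2+a\big(v^3+\tfrac32v^2+\tfrac32v+\tfrac34\big)e^{2-2v}\Big]. \tag{5.2}$$

*For any charges, and any $z_0\le1/6$ with $\omega(z_0)<3$, the parameters can be chosen to give a stable, ghost-free Minkowski vacuum at $z_0$, with $g^2<0.37\,\ell$.*

To prove this, let $\Lambda$ take its value at $z_0$ and define

$$P_0=3-\omega(z_0),\qquad\varepsilon=\frac{z^2}{(1+z)^2},\qquad\chi(z)=\varepsilon\,[P_0+(z-z_0)\Lambda].$$

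By (3.5),

$$P+\omega-3\ge\frac{1-\chi-a\psi}{\varepsilon},$$

with equality at $z_0$. It therefore suffices that $h=\ln(1-\chi)-\ln(a\psi)$ have a nondegenerate minimum at $z_0$ with $h=0$.

Let $\theta=z\,d/dz$. Then $\theta\ln\psi=v-1$ and $\theta^2\ln\psi=-v/2$. The conditions $h=\theta h=0$ are solved by

$$v_0=1-\frac{\theta\chi}{1-\chi},\qquad \ell_*=\frac{v_0^2z_0}{b_c},\qquad a=\frac{1-\chi}{\psi(v_0)}, \tag{5.3}$$

where everything is evaluated at $z_0$.

At $z_0$ we have $\varepsilon\le1/49$ and $0<\chi<3\varepsilon$. Also $0\le z\Lambda\le3-P_0$, by (3.7). Hence

$$0<\theta\chi=\varepsilon\Big[\frac{2P_0}{1+z}+z\Lambda\Big]\le6\varepsilon,$$

$$\theta^2\chi=\varepsilon\Big[\frac{(4-2z)P_0}{(1+z)^2}+\frac{5+z}{1+z}\,z\Lambda\Big]\le15\varepsilon .$$

It follows that $0<1-v_0\le6/46$, and

$$\theta^2h=\frac{v_0}2-\frac{\theta^2\chi}{1-\chi}-(1-v_0)^2\ge\frac{20}{46}-\frac{15}{46}-\Big(\frac6{46}\Big)^2>0 . \tag{5.4}$$

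This proves stability. The metric is positive because $\ell k'=\chi>0$. Finally, (5.2) gives $2s\ell>1+\frac{46}{49}\cdot\frac{19}4$, which implies the bound on $g^2$. In particular, the gauge coupling itself goes to zero with $z_0$.

The metric is positive for *all* $\ell$ if $a<1$. We have $\psi(v_0)\ge1-(1-v_0)^2/v_0>1-47\varepsilon^2$, so this holds whenever $P_0\ge47\varepsilon$.

For the example of Section 4.2 at $z_0=1/10$, these formulas give

$$a\approx0.984,\qquad\ell_*\approx1.48,\qquad\ell\approx1.58,\qquad g^2\approx0.52 . \tag{5.5}$$

The vevs are $x_+\approx0.13$ and $x_-\approx0.16$. The exponential that sets the scale of $m_{3/2}$ is $e^{-s/b_c}m_P\approx2\times10^5$ GeV.

## 6 Masses of the D-moduli and their superpartners

The D-moduli are the combinations of singlets with vevs that are not absorbed by the vector multiplets. Let $i$ run over the singlets with vevs and over the dilaton, which we label $i=0$. Set

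$$x_0=z,\qquad r_0=1,\qquad q_0=-\xi,\qquad n_0=\frac{(1+z)^2}P,\qquad n_A=x_A .$$

Let $\Pi$ be the orthogonal projector onto the complement of the $m$ vectors $e^a_i=\sqrt{n_i}\,q_i^a$. In Appendix A we derive the mass matrices of the light real scalars and of the light fermions:

$$\mathcal M_B^2=m_{3/2}^2\;\Pi\,\mathrm{diag}\big(2n_0P'',\,4\mu_A^2\big)\,\Pi, \tag{6.1}$$

$$\mathcal M_F=m_{3/2}\;\Pi\,\mathrm{diag}\big(\mu_0,\,\mu_A\big)\,\Pi,\qquad\mu_0=1-\frac{(1+z)\Lambda}P . \tag{6.2}$$

One eigenvector of (6.2), with eigenvalue $m_{3/2}$, is the goldstino and is to be omitted. The uneaten phases are massless, as in [1].

For several copies of a minimal set, these formulas give D-moduli of mass $2m_{3/2}/z$ and fermions of mass $m_{3/2}/z$. The scalar value is twice the leading term quoted in [1]. It agrees with the sum rule $m_\sigma^2+m_a^2=2(m_\chi^2+m^2_{\rm soft})$ for the real scalar, the phase and the fermion, once the soft mass (1.1) with $\zeta_M=1$ is included.

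Applying the min–max principle to the subspace $\delta z=0$ shows that all but one of the masses in (6.1) are at most $2m_{3/2}\max_A\mu_A$. By (3.6) and (4.3), the D-moduli therefore cannot be made parametrically heavier than the gravitino by weakening the coupling, unless there are extra colored fields.

At the point (5.5), the D-modulus has mass $1.9\,m_{3/2}$ and the dilaton $74\,m_{3/2}$. The physical fermion has mass $0.42\,m_{3/2}$.

## 7 Conclusions and open questions

We have extended the vacuum and spectrum of [1] from minimal models to arbitrary charges. Ghost-free vacua exist exactly where $\omega(z)<3$. At sufficiently weak coupling this excludes the minimal models and selects models with an additional flat direction, in which the D-terms are bounded.

GGM found a tension among five requirements: zero vacuum energy, a positive dilaton metric, positive and moderate scalar masses, weak coupling, and heavy D-moduli. The model of Sections 4.2 and 5 meets the first four, with no small $\zeta_M$ and no uplifting sector. Its D-modulus has a mass of order $m_{3/2}$, and (4.3) limits how far this can be improved.

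Several problems remain:

- The tree-level gaugino mass, $g^2b_cP\,m_{3/2}/[2(1+z)]$, is still suppressed by a loop factor, as it is without an anomalous U(1).
- The function (5.1) is an ansatz, and one parameter is tuned to cancel the vacuum energy.
- The minima we have established are local in the dilaton direction.
- Our example is a field theory, and we have not found a string compactification that realizes it.

The criterion (3.9) depends only on the charges and the exponents $r_A$, so it can be applied directly to orbifold spectra in a search for such a compactification.

## Appendices

## A The potential and the mass matrices

We use moment map coordinates, as is standard for toric Kähler metrics [16]. Let $\sigma_0=-S/b_c$, $\sigma_A=\ln\phi^A$ and $q^0_I=b/b_c$, and define

$$y_i=\sigma_i+\bar\sigma_i+\sum_Iq^i_Ig^I .$$

Then $K=G+\sum_iK_i(y_i)$, with $K_0=k$ and $K_A=e^{y_A}$. Using (2.2), we find $dK_i/dy_i=x_i$ and $dx_i/dy_i=n_i$, where $x_0=z$ and $n_0=b_c^2\ell/k'$ as in the text. Equations (2.3) and (2.4) give

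$$\mathcal G\equiv\ln m_{3/2}^2=\ln|c|^2+\sum_i(K_i+r_iy_i)+\sum_I\nu_I\ln\big[(T^I+\bar T^I)|\eta(T^I)|^4\big]. \tag{A.1}$$

In terms of the holomorphic differentials $\partial y_i$ and $dT^I$, the metric is diagonal:

$$ds^2=\sum_in_i|\partial y_i|^2+\sum_I\frac{Z_I\,|dT^I|^2}{(T^I+\bar T^I)^2},\qquad Z_I=1+\sum_iq^i_Ix_i\ge1 . \tag{A.2}$$

The squared norm of $\partial\mathcal G$ is therefore $\sum_i(x_i+r_i)^2/n_i+t=P+w+t$, where

$$t=\sum_I\frac{\nu_I^2}{Z_I}\,\Big|1+2(T^I+\bar T^I)\frac{\eta'}{\eta}\Big|^2 .$$

The D-term is $\sum_iq_ix_i$. This proves (2.5).

At $T^I=e^{i\pi/6}$, the $Z_3$ stabilizer forces the first and second holomorphic derivatives of the last logarithm in (A.1) to vanish. Both real components of $T^I$ then have mass $|\nu_I|m_{3/2}/Z_I$. They do not mix with the other fields, because (A.1) has no term linear in $\delta T^I$ at fixed $y_i$.

**Scalars.** The kinetic term of the $x_i$ is $\sum_i(\partial x_i)^2/4n_i$, so the canonical fields are $\varphi_i=\delta x_i/\sqrt{2n_i}$. The light directions satisfy $\delta D=0$, that is, $e^a\cdot\varphi=0$. Along them both $P+w-3$ and its first variation vanish at leading order. Thus

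$$\delta^2V=m_{3/2}^2\Big(P''\delta z^2+\sum_A\frac{2r_A^2}{x_A^3}\,\delta x_A^2\Big).$$

With (3.2), this is (6.1).

**Fermions.** In a Minkowski vacuum, the mass matrix of the chiral fermions with the goldstino removed is $m_{3/2}(\nabla_i\mathcal G_j+\frac13\mathcal G_i\mathcal G_j)$ [17]. In the coordinates $\sigma_i$, the first term is diagonal, and after normalization its entries are

$$1-(x_i+r_i)\,\frac{d\ln n_i}{dx_i}=-\mu_i .$$

For $i=0$ we have used the stationarity condition $P'=\Lambda$. The fermions along the $e^a$ pair with the U(1) gauginos and become heavy. The light matrix is therefore $-m_{3/2}\Pi(\mathrm{diag}\,\mu_i-\frac13ff^T)\Pi$, where $f_i=(x_i+r_i)/\sqrt{n_i}$.

The vacuum conditions give

$$|f|^2=3,\qquad e^a\cdot f=0,\qquad(\mu_i-1)f_i=\lambda\cdot e_i .$$

So $f$ is an eigenvector of $\Pi\,\mathrm{diag}\,\mu_i\,\Pi$ with eigenvalue 1. The term $ff^T/3$ cancels this eigenvalue and leaves the others unchanged. This proves (6.2), up to an irrelevant overall sign.

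## B Finite D-terms

Let $U=V/m_{3/2}^2$, with no approximation. Completing the square in $D$ and using (3.3), we have for every $\lambda\in\mathcal C$

$$U\ge P+\Omega(\lambda,z)-3+t+\sum_A\frac{(\mu_Ax_A-r_A)^2}{x_A}-\frac{m_{3/2}^2|\lambda|^2}{2g^2}. \tag{B.1}$$

Take $\lambda$ to be the maximizer at $z$. Then any point with $V\le0$ and $k'>0$ obeys

$$\omega(z)<3+\frac{m_{3/2}^2|\lambda|^2}{2g^2} .$$

This is the exact form of the necessary condition, and it holds for all values of the $T^I$.

For existence, start from a solution of Section 5, with parameter $a_0$ and multiplier $\lambda_0$. Let $\epsilon=|c|^2$ be small, so that $m_{3/2}^2=O(\epsilon)$. Let $\mathcal N$ be the compact set

$$|z-z_0|\le\delta,\qquad|T^I-e^{i\pi/6}|\le\delta,\qquad w\le4 .$$

Choose $\delta$ so small that, on $\mathcal N$ and for $a=a_0$, we have $P>0$ and $P+\Omega(\lambda_0,z)-3+t\ge0$, with equality only at $z=z_0$ and $T^I=e^{i\pi/6}$.

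The function $F(a)=\min_{\mathcal N}U$ is continuous. At the leading-order vacuum $D=U=0$, so $F(a_0)\le0$. Since $\partial P/\partial a=-\psi/\varepsilon$ is negative and bounded away from zero on $\mathcal N$, Eq. (B.1) gives $F(a_0-C_1\epsilon)\ge0$ for some constant $C_1$. Hence $F(a)=0$ for some $a=a_0-O(\epsilon)$.

Where any of the three defining inequalities of $\mathcal N$ is saturated, $U$ exceeds a positive constant independent of $\epsilon$. The minimum is therefore interior, and it is an exact Minkowski vacuum of (2.5). By (B.1) it approaches the leading-order solution as $\epsilon\to0$. The equations $\partial U/\partial x_A=0$ for the fields with vevs then give $g^2D/m_{3/2}^2\to\lambda_0$.

Lowering $a$ slightly further makes $F$ small and positive. The minimum of $V$ on $\mathcal N$ remains interior, and it is then a de Sitter vacuum.

## C A nonminimal Kähler potential for the singlets

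The singlet vevs need not be very small, so we check the mechanism for a Kähler potential of the other form considered in [1]. Replace $\sum_Ax_A$ in (2.1) by $-C\ln(1-\sum_Ax_A/C)$, with $C>r$.

The moments $\pi_A=\partial K/\partial y_A$ replace $x_A$ in $D$ and $Z_I$. The singlet metric becomes $\pi_A\delta_{AB}+\pi_A\pi_B/C$. Inverting it, and writing $\pi_{\rm tot}=\sum_A\pi_A$, we find that $w$ is replaced by

$$w_C=w(\pi)-\frac{(\pi_{\rm tot}+r)^2}{C+\pi_{\rm tot}}=\min_{\gamma>0}\big[\gamma\,w(\gamma\pi)+C(1-\gamma)^2\big].$$

Minimizing over $\pi$ first gives

$$\omega_C(z)=\inf_{\gamma>0}\big[\gamma\,\omega(\gamma z)+C(1-\gamma)^2\big]\le\omega(z). \tag{C.1}$$

The correction thus only relaxes the ghost-free condition.

Suppose that $\lambda$ is constant at small $z$, as in (4.4), so that $\omega=\omega(0)-\Lambda z$ there. This line is a lower bound on $\omega$ for all $z$. If $2C>\omega(0)$, the infimum in (C.1) is attained at

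$$\gamma=\frac{2C-\omega(0)}{2(C-\Lambda z)}\in(0,1],$$

where the upper bound follows from (3.7). The function $\omega_C=C-\gamma^2(C-\Lambda z)$ is smooth. Choosing $P=3-\omega_C+(z-z_0)^2$ near $z_0$ gives a stable, ghost-free vacuum whenever $\omega(z_0)<3$.

The Lagrange multiplier becomes $\gamma^2\lambda$, so a field outside the logarithm has

$$m_M^2=m_{3/2}^2\,(1+\gamma^2\lambda\cdot q_M).$$

The D-term contribution is reduced, and positive squared masses remain positive. The example of Section 4.2 satisfies $2C>\omega(0)$ for every $C\ge1$.
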